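# Finite energy monopoles on ℂ × Σ: a short proof of Wang's classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Wang classified the finite energy Seiberg–Witten monopoles on $\mathbb C\times\Sigma$ by polynomial maps. We give a short proof. Its main point is that the fibrewise energy is the Laplacian of an explicit function on $\mathbb C$. This yields both polynomial growth and the value of the energy. A single barrier function then gives existence and uniqueness.

## 1. Introduction

Let $\Sigma$ be a compact connected Riemann surface of genus $g$, with any Hermitian metric, and let $K$ be its Gauss curvature. Give $X=\mathbb C\times\Sigma$ the product metric. A spin$^c$ structure on $X$ has
$$S^+=L\oplus(L\otimes\Lambda^{0,2}X),$$
where $L$ is a Hermitian line bundle pulled back from $\Sigma$. Put $c_1=c_1(S^+)[\Sigma]=2\deg L+2-2g$, and write spinors as $\Phi=(\sigma,\psi)$.

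A *monopole* is a smooth solution of
$$\tfrac12\rho(F^+_{A^t})=(\Phi\Phi^*)_0,\qquad D_A^+\Phi=0 .$$
Its *analytic energy* is $\mathcal E=\int_{\mathbb C}E$, where
$$E(z)=\int_{\{z\}\times\Sigma}\tfrac14|F_{A^t}|^2+|\nabla_A\Phi|^2+\tfrac14|\Phi|^4+\tfrac K2|\Phi|^2. \tag{1}$$
As in [W1], one integrates over $\Sigma$ first. We will see that $E\ge0$.

A *polynomial pair* $(\mathcal L,f)$ is a holomorphic structure $\mathcal L=(L,\bar\partial_B)$ over $\Sigma$ together with a polynomial map $f:\mathbb C\to H^0(\Sigma,\mathcal L)$, $f\not\equiv0$. Complex gauge transformations act by $G\cdot(\bar\partial_B,f)=(G\bar\partial_BG^{-1},Gf)$. We regard $f$ as a holomorphic section of the pullback of $\mathcal L$ to $X$. A monopole *corresponds* to $(\mathcal L,f)$ if $\psi=0$ and some $G\in\mathrm{Map}(X,\mathbb C^*)$ carries this pulled-back pair to $(\bar\partial_A,\sigma)$.

**Theorem** (Wang [W1, Theorem 1.1]). *Let $2-2g\le c_1<0$. This correspondence is a bijection*
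$$\frac{\{\text{finite energy monopoles}\}}{\mathrm{Map}(X,S^1)}\ \longleftrightarrow\ \frac{\{\text{polynomial pairs }(\mathcal L,f)\}}{\mathrm{Map}(\Sigma,\mathbb C^*)}.$$
*If $\deg f=d$, the corresponding monopole has $\mathcal E=-4\pi^2d\,c_1$, and $\sigma$ has the same zero divisor as $f$.*

### Previous work

Vortices were classified on $\mathbb C$ by Taubes [T] and on closed Kähler manifolds by Bradlow [B]. Xu [X] and Venugopalan–Woodward [VW] extended Taubes' theorem to other finite-dimensional targets. Wang's later paper [W2] treats perturbed equations on $\mathbb C\times\Sigma$.

The only proof of the theorem above that I know is the original one [W1, §§2, 3, 5, 6 and Appendix A].

### What is new

The contribution is a simpler proof of the full theorem. It replaces the main steps of [W1] as follows.

| Step | In [W1] | Here |
|---|---|---|
| $f$ is a polynomial | Seiberg–Witten compactness, gauge fixing and limits on large circles, counting zeros | A logarithmic potential (§4) |
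| Existence | Bradlow's theorem, a corrected approximate solution, Trudinger's inequality, and minimization using a long a priori estimate | A barrier (§5) |
| Uniqueness | Seiberg–Witten compactness and the maximum principle | The same barrier |
| Energy | Decay estimates for boundary terms | Circle averages of the potential |

No result of [W1], no gauge-theoretic compactness theorem and no existence theorem for vortices is used. We never need to show that a monopole converges at infinity.

Several ideas are borrowed. Lemma 1 is Witten's vanishing argument [Wi] with a cutoff. The treatment of the harmonic part in Lemma 2 follows [W1, §3]. The potential in §4 is the Kempf–Ness functional [KN] of the vortex equation on the fibre. Similar functionals serve as Kähler potentials on vortex moduli spaces [CM]. The barrier adapts the supersolution of Kazdan and Warner [KW].

### Conventions and standard tools

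We write $z=s+it$. The Laplacian $\Delta=\Delta_{\mathbb C}+\Delta_\Sigma$ has the sign for which $\Delta_{\mathbb C}=\partial_s^2+\partial_t^2$. The symbol $\|\cdot\|$ always denotes the $L^2$ norm on a fibre $\{z\}\times\Sigma$, so it is a function of $z$. Positive constants $c,C$ may change from line to line. Put
$$\kappa=-2\pi c_1>0,\qquad \tau=\kappa/\mathrm{Area}(\Sigma).$$

Besides basic Kähler geometry and Hodge theory on $\Sigma$, we use three textbook facts.

* **(A)** The operator $\partial/\partial\bar z$ is surjective on $C^\infty(\mathbb C)$ [F, Theorem 13.2].
* **(B)** Interior elliptic estimates [GT, Chapters 6 and 9]. In particular, with $U_z=\{|\zeta-z|<1\}\times\Sigma$,
$$\sup_{\{z\}\times\Sigma}|\nabla w|\le C\sup_{U_z}(|w|+|\Delta w|).$$
If $w\ge0$ and $\Delta w\ge0$, then also $\sup_{\{z\}\times\Sigma}w\le C\int_{U_z}w$. By translation invariance, $C$ is independent of $z$.
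* **(C)** Monotone iteration [S]. On a compact connected Riemannian manifold with nonempty smooth boundary, let $N(x,w)$ and $w_-\le0\le w_+$ be smooth. Suppose $\Delta w_-\ge N(x,w_-)$ and $\Delta w_+\le N(x,w_+)$. Then $\Delta w=N(x,w)$ has a smooth solution with zero boundary values and $w_-\le w\le w_+$.

## 2. Reduction to holomorphic data

We identify a spin$^c$ connection with the unitary connection $A$ it induces on $L$. With $\omega_{\mathbb C},\omega_\Sigma$ the area forms, write
$$\tfrac i2F_{A^t}=iF_A+\tfrac K2\,\omega_\Sigma=a\,\omega_{\mathbb C}+b\,\omega_\Sigma+m,$$
where $m$ is the mixed part. On each fibre, $\int_\Sigma b=\pi c_1=-\kappa/2$. The monopole equations take their usual Kähler form [Wi, §4]:
$$a+b+\tfrac12(|\sigma|^2-|\psi|^2)=0,\qquad F_A^{0,2}=\tfrac12\bar\sigma\psi,\qquad \bar\partial_A\sigma+\bar\partial_A^*\psi=0. \tag{2}$$

For a section $\varphi$ of a line bundle over $\Sigma$ with curvature $iF=\nu\,\omega_\Sigma$, the Weitzenböck formula reads
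$$\|\nabla_\Sigma\varphi\|^2=2\|\nabla_\Sigma^{0,1}\varphi\|^2+\int_\Sigma\nu|\varphi|^2=2\|\nabla_\Sigma^{1,0}\varphi\|^2-\int_\Sigma\nu|\varphi|^2. \tag{3}$$
In (1), apply the first form to $\sigma$, with $\nu=b-K/2$, and the second to $\psi$, with $\nu=b+K/2$. The terms containing $K$ cancel. By (2),
$$b^2+b(|\sigma|^2-|\psi|^2)+\tfrac14|\Phi|^4=a^2+|\sigma|^2|\psi|^2.$$
So every monopole satisfies
$$E=2\|a\|^2+\|m\|^2+\|\nabla_{\mathbb C}\Phi\|^2+2\|\nabla_\Sigma^{0,1}\sigma\|^2+2\|\nabla_\Sigma^{1,0}\psi\|^2+\|\bar\sigma\psi\|^2\ \ge0. \tag{4}$$

**Lemma 1.** *A finite energy monopole has $\psi=0$, $F_A^{0,2}=0$, $\bar\partial_A\sigma=0$ and $\sigma\not\equiv0$.*

*Proof.* Let $\chi\in C_c^\infty(\mathbb C)$ be nonnegative and equal to $1$ on the unit disc. Put $\chi_R(z)=\chi(z/R)$. By (1), $\|\Phi\|^2\le C+E$. Hence
$$\int_X|\nabla\chi_R|^2|\psi|^2\le C\int_{\mathbb C}|\nabla\chi|^2+CR^{-2}\mathcal E,$$
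which stays bounded as $R\to\infty$.

Applying $\bar\partial_A$ to the last equation of (2) gives $\frac12|\sigma|^2\psi+\bar\partial_A\bar\partial_A^*\psi=0$. Pair this with $\chi_R\psi$, integrate by parts, and use $\bar\partial_A^*\psi=-\bar\partial_A\sigma$. Since $\|\bar\partial_A\sigma\|^2\le E$ by (4), we get
$$\int_X\chi_R\Big(\tfrac12|\sigma|^2|\psi|^2+|\bar\partial_A\sigma|^2\Big)\le\int_X|\nabla\chi_R|\,|\psi|\,|\bar\partial_A\sigma|\le C\Big(\int_{|z|\ge R}E\Big)^{1/2}\longrightarrow0 .$$
So $\bar\sigma\psi=0$ and $\bar\partial_A\sigma=0$. Thus $F_A^{0,2}=0$, and $\sigma$ is a holomorphic section of a holomorphic line bundle.

If $\sigma\equiv0$, then (2) gives $\int_\Sigma a\ge\kappa/2$ on every fibre, contradicting $a\in L^2(X)$. So $\sigma$ is nonzero on a dense set, and $\psi=0$. ∎

**Lemma 2.** *For a finite energy monopole, $(L,\bar\partial_A)$ is isomorphic to the pullback of a holomorphic structure $\mathcal L$ on $L\to\Sigma$.*

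*Proof.* Let $A_0$ be the pullback of $A|_{\{0\}\times\Sigma}$. Write $A-A_0=\theta-\bar\theta$ with $\theta=\alpha+\beta\,d\bar z$, where $\alpha(z)\in\Omega^{0,1}(\Sigma)$ and $\alpha(0)=0$. Two of the mixed components of $F_A$ are
$$d\bar z\wedge(\partial_{\bar z}\alpha-\bar\partial_\Sigma\beta)\qquad\text{and}\qquad dz\wedge(\partial_z\alpha+\bar\partial_\Sigma\bar\beta).$$
The first is $F_A^{0,2}=0$. The second lies in $L^2(X)$ by (4).

Let $H$ be the orthogonal projection onto the harmonic $(0,1)$-forms of $\Sigma$. It kills the image of $\bar\partial_\Sigma$. So $H\alpha$ is an entire vector-valued function whose derivative lies in $L^2(\mathbb C)$. It is therefore constant, and hence zero.

By Hodge theory, $\alpha=\bar\partial_\Sigma\xi$ for a smooth function $\xi$ on $X$. The vanishing of $F_A^{0,2}$ now says that $\beta-\partial_{\bar z}\xi$ is holomorphic on each fibre, so it depends only on $z$. By (A), we can add a function of $z$ to $\xi$ so that $\beta=\partial_{\bar z}\xi$. Then $\theta=\bar\partial\xi$, that is, $\bar\partial_A=e^{-\xi}\,\bar\partial_{A_0}\,e^{\xi}$. ∎

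Under this isomorphism, $\sigma$ becomes an entire map $f:\mathbb C\to H^0(\Sigma,\mathcal L)$ with $f\not\equiv0$.

## 3. The scalar equation

Give each $\mathcal L\to\Sigma$ a Hermitian metric $h$ with Chern curvature
$$iF_h=-\tfrac12(K+\tau)\,\omega_\Sigma .$$
This is a linear Poisson equation on $\Sigma$, solvable because the right side has integral $2\pi\deg L$. Norms of $f$ are taken with respect to $h$.

Let $f:\mathbb C\to H^0(\Sigma,\mathcal L)$ be entire and let $u\in C^\infty(X,\mathbb R)$. On the pullback of $\mathcal L$, take the metric $e^uh$, its Chern connection and the section $f$. Transport them to $L$ by an isometry, and put $\psi=0$. Denote the resulting gauge class by $[f,u]$.

By §2, every finite energy monopole has this form. Also,
$$[e^{-p}f,\ u+2\operatorname{Re}p]=[f,u]\qquad\text{for every entire function }p(z). \tag{5}$$

For $[f,u]$ we have $F_A=F_h-\partial\bar\partial u$. Therefore
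$$|\sigma|^2=|f|^2e^u,\qquad a=-\tfrac12\Delta_{\mathbb C}u,\qquad b=-\tfrac12(\tau+\Delta_\Sigma u),\qquad m=-i\,dz\wedge\bar\partial_\Sigma u_z+\text{conjugate}.$$
The last two equations of (2) hold automatically. So $[f,u]$ is a monopole exactly when
$$\Delta u=|f|^2e^u-\tau. \tag{6}$$

## 4. A potential for the energy

Define
$$P(z)=\int_{\{z\}\times\Sigma}\tfrac12|\nabla_\Sigma u|^2+|f|^2e^u-\tau u .$$

**Lemma 3.** *If $f$ is entire and $u$ solves (6), then $\Delta_{\mathbb C}P=2E$.*

*Proof.* By the formula for $m$, and by (3) with $\nu=0$,
$$2\|m\|^2=8\|\bar\partial_\Sigma u_z\|^2=4\|\nabla_\Sigma u_z\|^2=\|\nabla_\Sigma u_s\|^2+\|\nabla_\Sigma u_t\|^2.$$
Differentiating under the integral and integrating by parts on $\Sigma$ therefore gives
$$\Delta_{\mathbb C}\,\tfrac12\|\nabla_\Sigma u\|^2=2\|m\|^2-\int_\Sigma\Delta_\Sigma u\;\Delta_{\mathbb C}u .$$
Since $\sigma$ is holomorphic in $z$, the Bochner formula gives
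$$\Delta_{\mathbb C}|\sigma|^2=2|\nabla_{\mathbb C}\sigma|^2-2a|\sigma|^2=2|\nabla_{\mathbb C}\sigma|^2+|\sigma|^2\Delta_{\mathbb C}u .$$
Hence
$$\Delta_{\mathbb C}P=2\|m\|^2+2\|\nabla_{\mathbb C}\sigma\|^2+\int_\Sigma\big(-\Delta_\Sigma u+|\sigma|^2-\tau\big)\Delta_{\mathbb C}u .$$
By (6), the last integral is $\|\Delta_{\mathbb C}u\|^2=4\|a\|^2$. Compare with (4), whose last three terms vanish. ∎

**Lemma 4.** *There are $c,C>0$, depending only on $\Sigma$ and $(\mathcal L,h)$, such that whenever $f(z)\neq0$ in $H^0(\Sigma,\mathcal L)$,*
$$P\ \ge\ \kappa\log\|f\|^2+c\,\big\|u+\log\|f\|^2\big\|-C .$$

*Proof.* Work on one fibre. Replacing $(f,u)$ by $(f/\|f\|,\ u+\log\|f\|^2)$ subtracts $\kappa\log\|f\|^2$ from $P$. So we may assume $\|f\|=1$. Then $\sup|f|\le C$, because $H^0(\Sigma,\mathcal L)$ is finite-dimensional.

Put $y=\int_\Sigma u|f|^2$. Jensen's inequality gives $\int_\Sigma|f|^2e^u\ge e^y$. If $\bar u$ is the ordinary mean of $u$, then
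$$|y-\bar u|=\Big|\int_\Sigma(u-\bar u)|f|^2\Big|\le C\|u-\bar u\|.$$
So the Poincaré inequality gives $\|u-y\|\le C\|\nabla_\Sigma u\|$. Using $\kappa>0$, we obtain
$$P\ge\tfrac12\|\nabla_\Sigma u\|^2-C\|\nabla_\Sigma u\|+e^y-\kappa y\ \ge\ \|\nabla_\Sigma u\|+\kappa|y|-C\ \ge\ c\|u\|-C .\qquad∎$$

**Proposition 5.** *Every finite energy monopole is of the form $[f,u]$, with $f$ a nonzero polynomial and $\|u\|=O(\log|z|)$ as $z\to\infty$.*

*Proof.* Write the monopole as $[f,u]$ with $f\not\equiv 0$ entire. Since $E$ is smooth and integrable, the integral
$$Q(z)=\frac1\pi\int_{\mathbb C}\log\frac{|z-\zeta|}{1+|\zeta|}\;E(\zeta)\,d^2\zeta$$
converges, and $\Delta_{\mathbb C}Q=2E$. By Lemma 3, $P-Q$ is harmonic, so it equals $2\kappa\operatorname{Re}p$ for an entire function $p$. The substitution (5) subtracts $2\kappa\operatorname{Re}p$ from $P$. We may therefore assume $P=Q$.

Since $E\ge0$ and $|z-\zeta|\le(1+|z|)(1+|\zeta|)$, we now have
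$$P(z)\le\frac{\mathcal E}{\pi}\log(1+|z|).$$
Lemma 4 gives $\|f\|\le C(1+|z|)^{\mathcal E/(2\pi\kappa)}$. So $f$ is a polynomial by Liouville's theorem. It follows that $\big|\log\|f\|\big|=O(\log|z|)$, and Lemma 4 then gives $\|u\|=O(\log|z|)$. ∎

## 5. Existence, energy and uniqueness

**Proposition 6.** *Let $(\mathcal L,f)$ be a polynomial pair of degree $d$. Then (6) has exactly one smooth solution with $\|u\|=o(|z|)$ as $z\to\infty$. The monopole $[f,u]$ has energy $2\pi\kappa d$.*

*Proof.* Let $\gamma\ne0$ be the leading coefficient of $f$. Put $\ell=d\log(\lambda+|z|^2)$, with $\lambda>0$ so large that
$$0\le\Delta\ell=\frac{4d\lambda}{(\lambda+|z|^2)^2}\le\frac\tau2 .$$
In terms of $w=u+\ell$, equation (6) becomes
$$\Delta w=qe^w-k,\qquad q=|f|^2e^{-\ell},\qquad k=\tau-\Delta\ell\in[\tau/2,\tau]. \tag{7}$$
The function $q\geq 0$ is bounded, and $q\to|\gamma|^2$ uniformly on $\Sigma$ as $z\to\infty$.

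**The barrier.** We construct a constant $M>0$ and a bounded smooth function $v\ge0$ on $X$ with
$$\Delta v\le Mq-1. \tag{8}$$
Choose $M$ so that $M|\gamma|^2$ has mean $3$ on $\Sigma$, and solve $\Delta_\Sigma v_1=M|\gamma|^2-3$ on $\Sigma$. Choose $R>0$ so that $M|\gamma|^2\le Mq+1$ for $|z|\ge R$.

Next take a radial function $\mu\in C_c^\infty(\mathbb C)$ with
$$\mu=-M\max|\gamma|^2\ \text{ on }\{|z|\le R\},\qquad \mu\le1,\qquad \int_{\mathbb C}\mu=0 .$$
To obtain it, spread the compensating positive mass over a wide annulus. A radial solution of $\Delta_{\mathbb C}v_2=\mu$ is given by $2\pi r\,v_2'(r)=\int_{|z|<r}\mu$. It is smooth, and constant for large $r$.

Put $v=v_1+v_2+C$, with $C$ so large that $v\ge0$. Then $\Delta v=M|\gamma|^2-3+\mu$. This is at most $-3$ for $|z|\le R$, and at most $Mq-1$ for $|z|\ge R$. So (8) holds.

**Existence.** Choose $T>0$ with $e^T\ge\tau M$ and $e^{-T}\sup q\le\tau/2$. Put $w_-=-T$ and $w_+=T+\tau v$. Then
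$$\Delta w_-=0\ge qe^{w_-}-k,\qquad \Delta w_+\le\tau Mq-\tau\le qe^{w_+}-k .$$
By (C), equation (7) has a solution between $w_-$ and $w_+$ on each $\{|z|\le n\}\times\Sigma$. These solutions are uniformly bounded. By (B), a subsequence converges smoothly on compact sets to a bounded solution $w$ on $X$. Thus $u=w-\ell$ solves (6), and $\|u\|=O(\log|z|)$.

**Energy.** Both $w$ and $\Delta w$ are bounded, so $\nabla_\Sigma u=\nabla_\Sigma w$ is bounded by (B). The function $|f|^2e^u=qe^w$ is bounded too. Therefore
$$P=\kappa\ell+O(1)=2\kappa d\log|z|+O(1)\qquad(z\to\infty).$$
Let $\bar P(r)$ be the mean of $P$ over the circle $|z|=r$. By Lemma 3 and the divergence theorem,
$$r\bar P'(r)=\frac1\pi\int_{|z|<r}E .$$
The right side increases to $\mathcal E/\pi\in[0,\infty]$. Hence $\mathcal E/\pi=\lim_{r\to\infty}\bar P(r)/\log r=2\kappa d$.

**Uniqueness.** Let $u+\phi$ be another solution, with $\|\phi\|=o(|z|)$. Then
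$$\Delta\phi=qe^w(e^\phi-1).$$
In particular $\phi\Delta\phi\ge0$, so $\phi^2$ is subharmonic. By (B), $\phi=o(|z|)$ uniformly on $\Sigma$.

Put $W=\sqrt{1+|z|^2}+3v>0$. Since $\Delta\sqrt{1+|z|^2}\le2$, inequality (8) gives $\Delta W\le3Mq-1$.

Suppose that $|\phi|>\delta>0$ somewhere. For every small $\varepsilon>0$, the function $|\phi|-\varepsilon W$ exceeds $\delta$ somewhere and tends to $-\infty$ at infinity. So it attains its maximum at a point where $|\phi|>\delta$. Near that point $|\phi|$ is smooth, and
$$\Delta|\phi|=qe^w|e^\phi-1|\ge c_0\,q,\qquad c_0=e^{\inf w}(1-e^{-\delta})>0.$$
At the maximum we get
$$0\ge\Delta(|\phi|-\varepsilon W)\ge(c_0-3M\varepsilon)\,q+\varepsilon .$$
This is impossible for $\varepsilon<c_0/(3M)$. So $\phi=0$. ∎

## 6. Proof of the theorem

By Proposition 5, every finite energy monopole corresponds to a polynomial pair.

*The pair is unique up to $\mathrm{Map}(\Sigma,\mathbb C^*)$.* Suppose that the monopole corresponds to both $(\mathcal L_1,f_1)$ and $(\mathcal L_2,f_2)$. Then a holomorphic isomorphism $G$ of the pulled-back bundles takes $f_1$ to $f_2$. Let $G_0:\mathcal L_1\to\mathcal L_2$ be its restriction to $z=0$. The ratio $\eta=G/G_0$ is a nowhere vanishing holomorphic function on $X$, so it depends only on $z$. The identity $f_2=\eta\,G_0f_1$ shows that $\eta$ is rational. Having no zeros or poles in $\mathbb C$, it is constant. Thus $G\in\mathrm{Map}(\Sigma,\mathbb C^*)$.

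We therefore have a well-defined map from gauge classes of finite energy monopoles to classes of polynomial pairs. It is surjective by Proposition 6.

*The map is injective.* Take two monopoles with the same image, and write them as $[f_1,u_1]$ and $[f_2,u_2]$ as in Proposition 5. Their pairs are isomorphic over $\Sigma$, so we may identify them. This changes $u_2$ only by a function independent of $z$. Now $u_1$ and $u_2$ solve the same equation (6), and $\|u_j\|=O(\log|z|)$. Proposition 6 gives $u_1=u_2$.

Finally, Proposition 6 gives
$$\mathcal E=2\pi\kappa d=-4\pi^2d\,c_1(S^+)[\Sigma].$$
Since $\sigma=Gf$ with $G$ nowhere zero, $\sigma$ and $f$ have the same zero divisor. ∎
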